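\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\map}{\mathrm{Map}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Decomposing gauge groups over 4-manifolds]{A short proof of the decomposition of gauge groups over non-simply-connected closed 4-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of So splits the gauge groups over certain non-simply-connected closed 4-manifolds $M$ into a gauge group over $S^4$ or $\C\PP^2$ and loop spaces on the structure group. We give a short proof using only textbook homotopy theory. It applies whenever $H_1(M;\Z)$ has no 2-torsion, needs no stabilization, and also yields the splitting of $\Sigma M$ due to So and Theriault.
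\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G$ is a compact, simply-connected, simple Lie group and $M$ is a closed, connected, oriented, smooth 4-manifold. The automorphisms of a principal $G$-bundle that cover the identity of the base form its gauge group. Since $BG$ is 3-connected and $\pi_4(BG)\cong\Z$, the bundles over $M$ are indexed by $t\in H^4(M)\cong\Z$, and all are pulled back from $S^4$. We write $\G_t(M)$ for their gauge groups. More generally, if $C_f=A\cup_fD^4$ is the cofiber of a map $f:S^3\to A$, then $\G_t(C_f)$ denotes the gauge group of the bundle classified by
\[
C_f\xrightarrow{\ \text{pinch}\ }S^4\xrightarrow{\ t\ }BG.
\]
The classifying space of a gauge group is a component of the space of maps from the base to $BG$ \cite{AB,Got}, so we may replace the base by a homotopy equivalent complex.

For simply-connected $M$, Theriault \cite{Th} split $\G_t(M)$ as a product of $\G_t(S^4)$ and copies of $\Omega^2G$, integrally in the spin case and away from 2 otherwise. So \cite{So} treated the non-spin case integrally, with $\C\PP^2$ in place of $S^4$. His main theorem \cite[Theorem~1.2]{So} extends these splittings to $\pi_1(M)=\Z^{*m}$ and $\pi_1(M)=\Z/p^r\Z$ with $p$ an odd prime. It also covers free products of such groups, after $\G_t(M)$ is multiplied by a stabilizing factor $\prod^{2d}\Omega^2G$. The three cases are proved separately. They use a structure theorem for the 3-skeleton when $\pi_1(M)$ is free, the mod-$p^r$ Hopf invariant, a loop space decomposition for the fiber of the pinch map of a Moore space, and the stable connected sum decomposition of Kreck, L\"uck and Teichner \cite{KLT}.

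The closest later work is that of So and Theriault \cite{ST}. They split $\Sigma M$ whenever $H_1(M)$ has no 2-torsion, and apply this to certain gauge groups. Their proof keeps the Hopf invariant and the loop space decomposition, and combines them with the Hilton--Milnor Theorem to obtain cup product tests for the vanishing of attaching maps. Suspensions in the presence of 2-torsion are studied by Li \cite{Li}.

Our proof uses none of these tools. Its first ingredient is that $\G_t(C_f)$ depends only on $\Sigma f$.

\begin{thm}\label{thm_decomp}
Let $A$, $B$ and $Y$ be pointed CW-complexes, and let $f:S^3\to A$ and $g:S^3\to B$ be pointed maps. Suppose that there is a homotopy equivalence $e:\Sigma A\to\Sigma B\vee\Sigma Y$ with $e\circ\Sigma f\simeq\imath\circ\Sigma g$, where $\imath$ is the inclusion of $\Sigma B$. Then
\[
\Sigma C_f\simeq\Sigma C_g\vee\Sigma Y
\qquad\text{and}\qquad
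\G_t(C_f)\simeq\G_t(C_g)\times\map^*(Y,G).
\]
\end{thm}

This makes precise a principle formulated by Huang \cite{Hu}, that the suspension of the base governs the gauge groups. The decomposition statements in \cite{So,Hu} require a map $Y\to M$ that exists before suspension, and the construction of such maps in \cite{So} depends on the fundamental group. Theorem~\ref{thm_decomp} requires no such map.

The second ingredient is to construct $e$ by mapping \emph{out of} the suspended 3-skeleton of $M$. We realize each cyclic summand of its homology by a map to a sphere or a Moore space, and add these maps. The attaching maps inside the 3-skeleton are never examined.

To state the result, let $P^{i+1}(k)=S^i\cup_kD^{i+1}$ be the Moore space and let $G\{k\}$ be the homotopy fiber of the $k$-th power map of $G$.

\begin{thm}\label{thm_main}
Suppose that $H_1(M)\cong\Z^m\oplus\bigoplus_{j=1}^n\Z/k_j\Z$ with every $k_j\geq3$ odd, and let $l$ be the rank of $H^2(M)$. Put
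\begin{align*}
V&=\bigvee^m(S^2\vee S^4)\vee\bigvee_{j=1}^n\bigl(P^3(k_j)\vee P^4(k_j)\bigr),\\
F&=\prod^m(\Omega G\times\Omega^3G)\times\prod_{j=1}^n\bigl(\Omega G\{k_j\}\times\Omega^2G\{k_j\}\bigr).
\end{align*}
Let $t\in\Z$. If $M$ is spin, then
\[
\Sigma M\simeq S^5\vee\bigvee^lS^3\vee V
\qquad\text{and}\qquad
\G_t(M)\simeq\G_t(S^4)\times\prod^l\Omega^2G\times F.
\]
If $M$ is not spin, then
\[
\Sigma M\simeq\Sigma\C\PP^2\vee\bigvee^{l-1}S^3\vee V
\qquad\text{and}\qquad
\G_t(M)\simeq\G_t(\C\PP^2)\times\prod^{l-1}\Omega^2G\times F.
\]
The first case occurs exactly when the attaching map of the top cell of $M$ has null-homotopic suspension.
\end{thm}

All three families of fundamental groups in \cite{So} have abelianizations of this form. So Theorem~\ref{thm_main} contains \cite[Theorem~1.2]{So} and its explicit forms \cite[Theorems~3.1, 3.6 and~3.8]{So}, with $d=0$. (Our $\Omega^iG\{k\}$ follows the introduction of \cite{So}; in Section~3 there, the exponent is larger by one.) The splitting of $\Sigma M$ is \cite[Theorem~1.1]{ST}. In view of the applications in \cite{ST}, we claim no priority for removing the stabilizing factor. The contribution here is the proof.

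Section~2 proves Theorem~\ref{thm_decomp}. It then recovers So's general decomposition statement and answers a question from his paper. Section~3 proves Theorem~\ref{thm_main}.

\section{A pullback description of gauge groups}

Spaces are compactly generated, suspensions are reduced, and homology is integral. Maps and homotopies between CW-complexes are pointed, except for elements of the free mapping spaces $\map(-,G)$. We write $\eta:S^3\to S^2$ for the Hopf map, so that $\Sigma\eta$ generates $\pi_4(S^3)\cong\Z/2\Z$. Maps out of a suspension are added using the suspension coordinate. A sum of maps induces the sum of the homomorphisms in reduced homology, and
\begin{equation}\label{eqn_distrib}
(a+b)\circ\Sigma f=a\circ\Sigma f+b\circ\Sigma f.
\end{equation}

\subsection{The pullback and the decomposition theorem}

Fix a pointed map $\alpha:S^3\to G$ that is a clutching function for the bundle of class $t$ over $S^4$. Using pointwise multiplication in $G$, define
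\[
\rho:\map(D^4,G)\longrightarrow\Omega^3G,\qquad
\rho(h)=h(*)^{-1}\cdot\alpha\cdot h|_{S^3}\cdot\alpha^{-1},
\]
where $*\in S^3$ is the basepoint.

\begin{lemma}\label{lemma_pullback}
The map $\rho$ is a Hurewicz fibration, and for every $f:S^3\to A$ there is a pullback square of spaces
\[\xymatrix{
\G_t(C_f)\ar[r]\ar[d]&\map(D^4,G)\ar[d]^-{\rho}\\
\map^*(A,G)\ar[r]^-{f^*}&\Omega^3G.
}\]
\end{lemma}

\begin{proof}
The map $\rho$ is the composite of the restriction $\map(D^4,G)\to\map(S^3,G)$, the homeomorphism given by conjugation with $\alpha$, and the projection $\map(S^3,G)\cong G\times\Omega^3G\to\Omega^3G$. All three have the homotopy lifting property.

The bundle over $C_f$ is obtained by gluing $D^4\times G$ to $A\times G$ along $(z,\gamma)\mapsto(f(z),\alpha(z)\gamma)$ for $z\in S^3$. An automorphism acts on the two pieces by left multiplication with free maps $h:D^4\to G$ and $u:A\to G$. Such a pair respects the gluing exactly when
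\[
u\circ f=\alpha\cdot h|_{S^3}\cdot\alpha^{-1}.
\]
This equation forces $u(*)=h(*)$. The substitution $v=h(*)^{-1}u$ therefore identifies $\G_t(C_f)$ with the space of pairs $(v,h)$ such that $v$ is pointed and $v\circ f=\rho(h)$.
\end{proof}

Descriptions of this kind are familiar over spheres; see Wockel \cite{Wo} and Tsutaya \cite{Ts}. When $A$ is a point, the lemma amounts to Lang's identification of the connecting map $G\to\Omega^3G$ with a Samelson product \cite{La}. What matters for us is that $\rho$ is independent of $A$ and $f$.

\begin{proof}[Proof of Theorem~\ref{thm_decomp}]
Taking the cofibers of $\Sigma f$ and $\imath\circ\Sigma g$ gives the first equivalence.

A pointed homotopy equivalence $G\to\Omega BG$ gives homotopy equivalences $\map^*(Z,G)\to\map^*(\Sigma Z,BG)$ that are natural in $Z$. Under them $f^*$ and $g^*$ correspond to $(\Sigma f)^*$ and $(\Sigma g)^*$, and $e^*$ corresponds to a homotopy equivalence
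\[
\theta:\map^*(B,G)\times\map^*(Y,G)\longrightarrow\map^*(A,G).
\]
The hypothesis $e\circ\Sigma f\simeq\imath\circ\Sigma g$ gives $f^*\circ\theta\simeq g^*\circ\mathrm{pr}_1$.

The total space of a Hurewicz fibration keeps its homotopy type when pulled back along a homotopy equivalence, and homotopic maps have homotopy equivalent pullbacks. So the pullbacks of $\rho$ along $f^*$ and along $g^*\circ\mathrm{pr}_1$ are homotopy equivalent. By Lemma~\ref{lemma_pullback}, they are $\G_t(C_f)$ and $\G_t(C_g)\times\map^*(Y,G)$.
\end{proof}

\subsection{Two consequences}

These are not needed in Section~3. The first is \cite[Theorem~1.1]{So}. By Morse theory we may write $M=M_3\cup_fD^4$, where $M_3$ is a finite connected complex of dimension at most 3.

\begin{cor}
If $Y$ is a CW-complex with $\dim Y\leq3$ and the suspension of $\phi:Y\to M$ admits a left homotopy inverse, then $\G_t(M)\simeq\G_t(C_\phi)\times\map^*(Y,G)$.
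\end{cor}

\begin{proof}
We may assume that $\phi$ maps into $M_3$. Let $q:M_3\to B=M_3\cup_\phi CY$ be the inclusion, so that $C_\phi=C_{q\circ f}$. Let $\psi:\Sigma M_3\to\Sigma Y$ be the restriction of the left inverse. It splits the homology sequence of $\Sigma Y\to\Sigma M_3\to\Sigma B$. Hence $Y$ is connected and $e=\Sigma q+\psi:\Sigma M_3\to\Sigma B\vee\Sigma Y$ is a homology isomorphism of simply-connected complexes, so a homotopy equivalence. Since $\psi$ extends over $\Sigma M$, we have $\psi\circ\Sigma f\simeq*$. By~\eqref{eqn_distrib}, Theorem~\ref{thm_decomp} applies with $g=q\circ f$.
\end{proof}

The second answers the question at the end of Section~2 of \cite{So}, where the equivalence is obtained after multiplying both sides by $\Omega^2G$.

\begin{cor}
For every odd integer $a$ we have $\G_t(C_{a\eta})\simeq\G_t(\C\PP^2)$.
\end{cor}

\begin{proof}
Since $\Sigma(a\eta)\simeq\Sigma\eta$, Theorem~\ref{thm_decomp} applies with $Y$ a point and $e$ the identity of $S^3$.
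\end{proof}

\section{Gauge groups over 4-manifolds without 2-torsion}

\subsection{Maps to spheres and Moore spaces}

We say that a map $Z\to W$ \emph{realizes} a homomorphism $x:H_i(Z)\to C$ if it induces $x$ under some isomorphism $H_i(W)\cong C$. Part~(3) of the next lemma is a low-dimensional piece of Holzsager's splitting of suspended Eilenberg--MacLane spaces \cite{Ho}. We prove it directly by the usual telescope argument.

\begin{lemma}\label{lemma_realize}
Let $X$ be a connected CW-complex of dimension at most $4$ and let $k\geq3$ be odd.
\begin{enumerate}
\item For $i=1,2,3$, every homomorphism $H_i(X)\to\Z$ is realized by a cellular map from $X$ to $S^1$, $\C\PP^2$, $S^3$ respectively.
\item Every homomorphism $H_3(\Sigma X)\to\Z/k\Z$ is realized by a map $\Sigma X\to P^4(k)$.
\item Every homomorphism $H_2(\Sigma X)\to\Z/k\Z$ is realized by a map $\Sigma X\to P^3(k)$.
\end{enumerate}
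\end{lemma}

\begin{proof}
For any CW-complex $Z$ and $i\geq1$, the Universal Coefficient Theorem shows that every homomorphism $H_i(Z)\to C$ is realized by a map $Z\to K(C,i)$, which we may take to be cellular.

(1) The spaces $K(\Z,1)$, $K(\Z,2)$ and $K(\Z,3)$ have models with 4-skeletons $S^1$, $\C\PP^2$ and $S^3$.

(2) In the exact sequence
\[
\pi_4(S^3)\longrightarrow\pi_4(P^4(k))\longrightarrow\pi_4(P^4(k),S^3)\longrightarrow\pi_3(S^3)
\]
the last map is $k:\Z\to\Z$. So $\pi_4(P^4(k))$ is generated by the image of $\Sigma\eta$. This image is zero, because $\Sigma\eta\simeq k\Sigma\eta$ factors through the degree $k$ map of $S^3$ by~\eqref{eqn_distrib}. Hence a $K(\Z/k\Z,3)$ can be built from $P^4(k)$ by attaching cells of dimension at least 6. A cellular map from $\Sigma X$ to it lands in $P^4(k)$.

(3) The 4-skeleton $L$ of the lens space $K(\Z/k\Z,1)=S^\infty/(\Z/k\Z)$ is the image of
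\[
\{(z_1,z_2,z_3)\in S^5\subset\C^3: z_3\in\R_{\geq0}\}.
\]
Its reduced homology is $\Z/k\Z$ in degrees 1 and 3 and zero otherwise, and is generated by the fundamental classes of $S^1/(\Z/k\Z)$ and $S^3/(\Z/k\Z)$ \cite[Example~2.43]{Ha}. The given homomorphism, viewed on $H_1(X)$, is realized by a map $X\to L$. It therefore suffices to find a map $\Sigma L\to P^3(k)$ that is an isomorphism on $H_2$.

Complex conjugation defines a map $c:L\to L$. It reverses the orientation of $S^1$ and preserves that of $S^3$. So the self-map $\mathrm{id}-\Sigma c$ of $\Sigma L$ induces the automorphism $2$ on $H_2(\Sigma L)\cong\Z/k\Z$ and zero on $H_4(\Sigma L)$. Let $T$ be the infinite mapping telescope of this self-map. Then $T$ is simply-connected, its reduced homology is concentrated in degree 2, and the inclusion $\Sigma L\to T$ is an isomorphism on $H_2$. A simply-connected Moore space is determined up to homotopy by its homology \cite[Example~4.34]{Ha}, so $T\simeq P^3(k)$.
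\end{proof}

\subsection{The homotopy types of $\Sigma M$ and $\G_t(M)$}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Write $M=M_3\cup_fD^4$ as before. Since $M$ is oriented, the 4-cell is a cellular cycle, so $H_i(M_3)=H_i(M)$ for $i\leq3$. By Poincar\'e duality,
\[
H_2(M)\cong\Z^l\oplus\bigoplus_{j=1}^n\Z/k_j\Z
\qquad\text{and}\qquad
H_3(M)\cong\Z^m.
\]
Let $\{x_\lambda\}$ be the projections of $H_1(M)$, $H_2(M)$ and $H_3(M)$ onto their cyclic summands. Assign to each a space $W_\lambda$ as follows.
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
x_\lambda&W_\lambda&\map^*(W_\lambda,G)\\ \hline
H_1(M)\to\Z&S^1&\Omega G\\
H_1(M)\to\Z/k_j\Z&P^2(k_j)&\Omega G\{k_j\}\\
H_2(M)\to\Z&S^2&\Omega^2G\\
H_2(M)\to\Z/k_j\Z&P^3(k_j)&\Omega^2G\{k_j\}\\
H_3(M)\to\Z&S^3&\Omega^3G
\end{array}
\end{equation}
The last column gives homotopy types. It uses that $\map^*(P^{i+1}(k),G)$ is the homotopy fiber of the $k$-th power map of $\Omega^iG$.

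\emph{Step 1: a choice of basis.} Let $x_1,\dots,x_l$ be the projections $H_2(M)\to\Z$. They form a basis of $\mathrm{Hom}(H_2(M),\Z)=H^2(M)/\text{torsion}$, and may be replaced by any other basis. Put $Q(x)=\langle x\cup x,[M]\rangle$, which is additive modulo 2. If some basis element has odd $Q$, list it first and add it to each of the other basis elements with odd $Q$. We may thus assume that $Q(x_i)$ is even for all $i\geq2$.

Since $H^3(M)\cong H_1(M)$ has no 2-torsion, every class $y\in H^2(M;\Z/2\Z)$ has an integral lift. Wu's formula $w_2\cup y=y\cup y$ and Poincar\'e duality then show that $M$ is spin exactly when $Q$ takes only even values. So all $Q(x_i)$ are even if $M$ is spin. Otherwise $l\geq1$ and $Q(x_1)$ is odd.

\emph{Step 2: one map for each summand.} We construct maps $e_\lambda:\Sigma M_3\to\Sigma W_\lambda$ realizing the $x_\lambda$, shifted up by one degree.

If $x_\lambda$ is not one of $x_1,\dots,x_l$, then Lemma~\ref{lemma_realize} realizes it by a map $\Sigma M\to\Sigma W_\lambda$. Let $e_\lambda$ be the restriction to $\Sigma M_3$. As $e_\lambda$ extends over the top cell,
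\begin{equation}\label{eqn_null}
e_\lambda\circ\Sigma f\simeq*.
\end{equation}

For $1\leq i\leq l$, Lemma~\ref{lemma_realize} realizes $x_i$ by a map of pairs $(M,M_3)\to(\C\PP^2,S^2)$. Its degree is $Q(x_i)$, because the square of a generator of $H^2(\C\PP^2)$ is the orientation class. It therefore sends the characteristic map of the 4-cell to $Q(x_i)$ times the generator of $\pi_4(\C\PP^2,S^2)\cong H_4(\C\PP^2,S^2)$. Taking boundaries, the restriction $s_i:M_3\to S^2$ satisfies $s_i\circ f\simeq Q(x_i)\eta$. With $e_i=\Sigma s_i$ we obtain
\begin{equation}\label{eqn_eta}
e_i\circ\Sigma f\simeq Q(x_i)\,\Sigma\eta.
\end{equation}

\emph{Step 3: the sum.} Let $\imath_\lambda$ be the inclusion of the wedge summand $\Sigma W_\lambda$, and form the sum, in any order,
\[
e=\sum_\lambda\imath_\lambda\circ e_\lambda:\Sigma M_3\longrightarrow\bigvee_\lambda\Sigma W_\lambda.
\]
In reduced homology its components are the projections $x_\lambda$, so it induces an isomorphism. Both complexes are simply-connected, so $e$ is a homotopy equivalence. By \eqref{eqn_distrib}, \eqref{eqn_null}, \eqref{eqn_eta} and Step~1,
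\[
e\circ\Sigma f\simeq
\begin{cases}
*&\text{if $M$ is spin,}\\
\imath_1\circ\Sigma\eta&\text{otherwise.}
\end{cases}
\]
In particular, $\Sigma f$ is null-homotopic exactly when $M$ is spin.

Now apply Theorem~\ref{thm_decomp} with $A=M_3$. If $M$ is spin, take $B$ to be a point and $Y=\bigvee_\lambda W_\lambda$, so that $C_g=S^4$. Otherwise take $B=W_1=S^2$, $g=\eta$ and $Y=\bigvee_{\lambda\neq1}W_\lambda$, so that $C_g=\C\PP^2$. Reading $\Sigma Y$ and $\map^*(Y,G)$ from~\eqref{table} gives the stated equivalences.
\end{proof}

\begin{remark}
The absence of 2-torsion is used in Lemma~\ref{lemma_realize}(2) and~(3), and in identifying spin manifolds with those whose intersection form is even. It cannot be dropped from the splitting of $\Sigma M$: as observed in \cite{ST}, the suspension of $S^1\times\R\PP^3$ has the indecomposable summand $\Sigma\R\PP^3$. Theorem~\ref{thm_decomp} has no such restriction.
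\end{remark}

\end{document}
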